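\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\s}{\mathfrak s}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calU}{\mathcal U}
\newcommand{\calY}{\mathcal Y}
\newcommand{\bF}{\mathbf F}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
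\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\Sys}{Sys}

\begin{document}

\title[Duflo--Serganova descent]{Duflo--Serganova descent and the stable tensor categories of $GL(m|n)$ and $OSp(m|2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the whole tensor category of representations of $GL(m|n)$ and $OSp(m|2n)$, modulo projective modules, in terms of groups of smaller defect. We show that the Duflo--Serganova functor, taken in families and together with the symmetry of its iterates, is an equivalence of tensor categories, and we write down its inverse. Such a description was known in defect one. For $GL(2|2)$ we obtain an explicit full tensor subcategory of the stable category of $GL(1|1)\wr S_2$.
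\end{abstract}

\maketitle

\section{Introduction}

A representation of a connected reductive group is determined by its restriction to a maximal torus, so every tensor product can be decomposed there. For the supergroups $GL(m|n)$ and $OSp(m|2n)$ the torus only sees composition factors. Its role is partly taken over by the Duflo--Serganova functor \cite{DS} \cite{GHSS}, a tensor functor $DS$ which lowers the defect by one. Heidersdorf and Weissauer used it to decompose the products of maximal atypical irreducible $GL(2|2)$-modules \cite{HW1}, and they singled out the monoidal structure of these categories as a central problem. With the computation of $DS$ on irreducible modules \cite{HW2} they went on to study products of irreducible $GL(n|n)$-modules up to summands of superdimension zero \cite{HW3}.

In such arguments $DS$ supplies necessary conditions. It kills projective modules and does not preserve indecomposability, so one would like to know what exactly it forgets and how to get back. For Grothendieck rings this was answered by Hoyt and Reif \cite{HR}. For modules it is known that small subgroups detect cohomology and projectivity \cite{BKN} \cite{SS1} \cite{SV}. The closest result to ours is due to Entova-Aizenbud, Serganova and Sherman \cite{ESS}. They construct a Green correspondence between certain indecomposable modules of a supergroup and of a Sylow normalizer, and in defect one they describe the stable category through this normalizer. In higher defect, where the representation type is wild, we know of no earlier description of the full tensor category of this kind.

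\subsection{The main results}
Let $G=GL(m|n)$ and $K=GL(1|1)$, or let $G=OSp(m|2n)$ and $K=OSp(2|2)$. Let $d\geq 1$ be the defect of $G$. For $1\le j\le d$ put $G_j=GL(m-j|n-j)$, respectively $G_j=OSp(m-2j|2n-2j)$, and consider the block diagonal and block monomial subgroups
\[ Z_j=K^j\times G_j\ \subset\ N_j=Z_j\rtimes S_j\ \subset\ G .\]
We write $\St(G)$ for the category of representations modulo projectives. We allow countable dimension.

A \emph{symmetric system} $X$ consists of $N_j$-modules $X_j$ and even linear maps
\[ X_1\xrightarrow{\sigma_1}X_2\xrightarrow{\sigma_2}\cdots\longrightarrow X_d \]
such that every composite $X_i\to X_j$ is equivariant for $N_i\cap N_j$. Symmetric systems form an abelian category $\calC$ with levelwise tensor product. A $G$-module $M$ defines the system $\Res M=(M=M=\cdots=M)$.

We only want to retain what Duflo--Serganova functors see of a system. Let $\calU_j$ be the set of odd elements $x=(x_1,\dots,x_j,x')$ of $\z_j=\operatorname{Lie}Z_j$ such that $x^2$ is semisimple and $x_1,\dots,x_j$ are all nonzero. Call a complex of $Z_j$-modules \emph{$j$-acyclic} if it is killed by $DS_x$ for all $x\in\calU_j$. Call $X\in D^b(\calC)$ \emph{acyclic} if every $X_j$ is $j$-acyclic. A \emph{descent datum} is an object $X$ of the Verdier quotient $D^b(\calC)/(\text{acyclic})$ such that
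\begin{enumerate}
\item[(D1)] $DS_x(\sigma_j)$ is an isomorphism for all $x\in\calU_{j+1}$ and $j<d$;
\item[(D2)] the transposition in $N_2$ acts trivially on $DS_xX_2$ whenever $x\in \calU_2$ and $x_1=x_2$.
\end{enumerate}
One should think of $X_j$ as the family of all $j$-fold reductions. Then (D1) says that reducing once more gives the next family, and (D2) says that the symmetry of $DS\circ DS$ is the identity on the diagonal. Let $\Desc(G)$ be the full subcategory of descent data.

\begin{thm}\label{main}
The functor $\Res:\St(G)\to\Desc(G)$ is an equivalence of symmetric monoidal triangulated categories. Its inverse sends $X$ to the complex
\[ \Ind_{N_1}^G(X_1\otimes F_1)\to\Ind_{N_2}^G(X_2\otimes F_2\otimes\sgn)\to\cdots\to\Ind_{N_d}^G(X_d\otimes F_d\otimes\sgn)\]
for an explicit system $(F_j)$. The finite-dimensional modules correspond to the data for which $X_1$ is isomorphic, modulo $1$-acyclic complexes, to a finite-dimensional module.
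\end{thm}

There is a second form in which $DS$ does not appear. Divide $D^b(\calC)$ only by those $X$ for which every $X_j$ is zero in $\St(N_j)$. Let $\Sys(G)$ be the full subcategory of this quotient in which every $\sigma_j$ is an isomorphism in $\St(Z_{j+1})$.

\begin{thm}\label{main2}
If $d\neq2$, then $\Res:\St(G)\to\Sys(G)$ is an equivalence of symmetric monoidal triangulated categories. If $d=2$, it is fully faithful and its essential image is defined by {\rm(D2)}.
\end{thm}

\begin{thm}\label{main3}
Let $G=GL(2|2)$ or $OSp(4|4)$. Restriction is a tensor equivalence between $\St(G)$ and the full subcategory of those $Y\in\St(K\wr S_2)$ for which the transposition acts trivially on $DS_{(y,y)}Y$ for all $(y,y)\in\calU_2$. It matches the finite-dimensional objects on both sides.
\end{thm}

For $d=1$ the first two theorems essentially reduce to the result of \cite{ESS}. We comment on their scope.
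\begin{enumerate}
\item They cover all representations and all stable morphisms. In particular they retain every non-projective summand of superdimension zero, and these summands are lost in the semisimplification.
\item They are also existence theorems. No action of $G$ is part of a descent datum, and yet every datum comes from a $G$-module.
\item They do not give a closed formula for the decomposition of a product of two irreducible modules, and they ignore projective summands. They transport the remaining problem without loss to smaller groups. For the principal block of $GL(2|2)$ it becomes a problem about an exterior algebra on four generators (corollary \ref{exterior}).
\end{enumerate}

\subsection{Summary of the proof}
The model is the centralizer decomposition of Jackowski and McClure \cite{JM}, together with descent for stable categories of finite groups \cite{Ba} \cite{Ma}. For finite groups one studies fixed points on finite $G$-sets. Here the $G$-sets are affine supervarieties, and fixed points are replaced by the de Rham cohomology of the zero locus of an odd vector field.

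\subsubsection{Step 1: Frames}
The points of $G/Z_j$ are decompositions of the standard representation, which we call frames. In section \ref{sec:frames} we determine the frames that are stable under $x$ and on which $x$ is nonzero in each of the $j$ small summands. Up to homotopy they form a union of flag varieties. Their alternating cohomology, for varying $j$, is a Koszul complex.

\subsubsection{Step 2: The inverse functor}
In section \ref{sec:systems} we compute the right adjoint of $\Res$. We correct it by an idempotent module in the sense of Rickard \cite{R2}, which removes the contribution of all other frames.

\subsubsection{Step 3: Localization}
In section \ref{sec:loc} we compute $DS_x$ of an induced representation by a spectral sequence. The filtration we use also appears in \cite{SS1}; see \cite{SS2} for a related localization theorem. In our situation the zeros are not isolated and their topology matters.

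\subsubsection{Step 4: Descent}
Conditions (D1) and (D2) make the coefficients of the spectral sequence constant, so step 1 applies. This proves theorem \ref{main} in section \ref{sec:descent}. Theorems \ref{main2} and \ref{main3} follow in sections \ref{sec:stable} and \ref{sec:22}.

\section{The supergroups}

\subsection{Representations}
We work over $\C$. All supergroups $H$ below are quasireductive, i.e.\ the even part $H_{ev}$ is reductive. A module is an algebraic representation of at most countable dimension, and morphisms are even. We use the following facts from \cite[Section 2]{SS1}. There are enough injective modules, and these are the same as the projective ones. For $H\subset H'$ the quotient $H'/H$ is a smooth affine supervariety. Restriction and its right adjoint $\Ind_H^{H'}$ are exact and preserve injectives.

As usual \cite{R1} we identify $\St(H)$ with the quotient of the bounded derived category by the bounded complexes of injective modules. Thus every bounded complex is isomorphic in $\St(H)$ to a module.

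\subsection{The subgroups}
Let $V$ be the standard representation of $G$ and $W$ that of $K$. We have $d=\min(m,n)$ for $GL(m|n)$ and $d=\min(\lfloor m/2\rfloor,n)$ for $OSp(m|2n)$. A \emph{$j$-frame} is an ordered decomposition
\[ V=W_1'\oplus\cdots\oplus W_j'\oplus V' \]
into graded subspaces with $W_i'\cong W$. In the orthosymplectic case we require it to be orthogonal. Fix a $d$-frame $W_1\oplus\cdots\oplus W_d\oplus V_d$ and identifications $W_i=W$. Put $V_j=W_{j+1}\oplus\cdots\oplus W_d\oplus V_d$. Then $G_j$ is the group of $V_j$, the group $Z_j$ is the stabilizer of the standard $j$-frame, and
\[ \Fr_j=G_{ev}/Z_{j,ev} \]
is the variety of $j$-frames. The group $S_d\subset G_{ev}$ permutes the $W_i$. Let $s_i$ be the transposition $(i,i+1)$. For $i\le j$ we have $N_i\cap N_j=Z_j\rtimes(S_i\times S_{j-i})$, and the factor $S_{j-i}$ lies in $G_i$.

\subsection{The Duflo--Serganova functors}
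An odd element $x$ of $\operatorname{Lie}H$ is \emph{homological} if $x^2=\frac12[x,x]$ is semisimple. Let $(M^\bullet,\partial)$ be a bounded complex. On $\bigoplus_i\Pi^iM^i$ the operator $\partial$ is odd and anticommutes with the odd elements of $\operatorname{Lie}H$. We define $DS_xM^\bullet$ as the cohomology of $x+\partial$ on the kernel of $x^2$.

The functor $DS_x$ is a tensor functor on the bounded derived category. It turns triangles into long exact sequences and commutes with filtered colimits of modules. For $x\neq0$ it kills $\C[H]$ \cite[Section 2]{SS1}, hence all injective modules, and so it is defined on $\St(H)$. If $y$ is odd and commutes with $x^2$, then $[x+\partial,y]=[x,y]$. Therefore
\begin{equation}\label{homotopy}
[x,y]\ \text{ acts by zero on }\ DS_xM^\bullet .
\end{equation}

\subsection{Detection of projectivity}
Fix a root subgroup $SL(1|1)\subset K$, and let $S=SL(1|1)^d\subset K^d$. Its Lie superalgebra $\s$ has odd generators $e_i,f_i$ with $h_i=[e_i,f_i]$. Every element of $\s_{\bar1}$ is homological. We need one substantial result from the literature.

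\begin{thm}[\cite{SS1} for $GL$, \cite{SV} in general]\label{split}
The trivial $G$-module is a direct summand of $\C[G/S]$.
\end{thm}

Applying this to each factor gives the same statement for $Z_j$, and hence for $N_j$. (A factor of defect zero has a semisimple representation category.)

\begin{lem}\label{detect}
Let $H$ be $G$, $Z_j$ or $N_j$, and let $M\in\St(H)$. If $DS_xM=0$ for all nonzero $x\in\s_{\bar1}$, then $M=0$.
\end{lem}

\begin{proof}
We may assume that $M$ is a module. By theorem \ref{split} it is a summand of $\Ind_S^HM$, so it suffices to show that $M$ is injective over $S$. Consider one weight space for the torus $S_{ev}$. On it the $e_i,f_i$ with $h_i\ne0$ generate a matrix superalgebra. The others span a space $E$ and generate an action of $\Lambda(E)$, and every nonzero $x\in E$ acts exactly. It remains to show that a $\Lambda(E)$-module $M$ of countable dimension with this property is injective.

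We follow the proof of Dade's lemma in \cite{BCR} and use induction on $\dim E$. The case $\dim E\le1$ is clear. Otherwise let $0\neq\ell\in E^*$. By induction $M$ is injective over $\Lambda(\ker\ell)$, so
\[ \Ext^i_{\Lambda(E)}(\C,M)=\Ext^i_{\Lambda(E/\ker\ell)}(\C,M^{\ker\ell}), \]
where we include both parities. Hence multiplication by $\ell\in\Ext^1(\C,\C)$ is a bijection $\Ext^1(\C,M)\to\Ext^2(\C,M)$. For linearly independent $\ell_1,\ell_2$ the operator $\ell_2^{-1}\ell_1$ on $\Ext^1(\C,M)$ therefore has empty spectrum. So this space is a vector space over $\C(t)$. It has countable dimension over $\C$, hence it is zero, and $M$ is injective.
\end{proof}

\section{Homological elements and frames}\label{sec:frames}

Fix a homological element $x$ of $\g=\operatorname{Lie}G$. Let $\Aut(V,x)$ be its centralizer in $G_{ev}$, and put
\[ U=U(V,x)=\ker\bigl(\Aut(V,x)\to GL(DS_xV)\bigr).\]

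\subsection{A normal form}
A \emph{type} is an isomorphism class of pairs $(W,y)$ with $y$ a nonzero homological element of $\operatorname{Lie}K$. A frame is \emph{$x$-stable} if $x$ preserves each of its summands. It is \emph{regular} if in addition $x\neq0$ on every $W_i'$. A regular $j$-frame has a sequence of types $\underline\tau=(\tau_1,\dots,\tau_j)$.

\begin{lem}\label{normal}
\begin{enumerate}
\item There is a regular $r$-frame with $x|_{V'}=0$. The number $r$, called the rank of $x$, and the multiplicities $r_\tau$ of the types in this frame depend only on $x$.
\item The group $U$ is the semidirect product of $\prod_\tau GL(r_\tau)$ and a unipotent group. In particular it is connected. Its Lie algebra is $[x,\g_{\bar1}^{x^2}]$.
\item A sequence $\underline\tau$ belongs to a regular frame if and only if each type $\tau$ occurs in it at most $r_\tau$ times. The regular frames with sequence $\underline\tau$ form a single $U$-orbit $O_{\underline\tau}$.
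\end{enumerate}
\end{lem}

\begin{proof}
Consider $V$ as a $\Z/2$-graded $\C[x]$-module. Since $x^2$ is semisimple, its indecomposable summands are among $\C$, $\Pi\C$ and the following modules of dimension $1|1$: the module $I_t$ with $x^2=t\ne0$, and the two modules $I_+$ and $I_-=\Pi I_+$ with $x\neq0$ and $x^2=0$. For $GL$, statement (1) is now the Krull--Schmidt theorem.

For $OSp$ note that $I_t^*=I_{-t}$ and $I_+^*=I_-$, so none of these is self-dual. Moreover two nondegenerate invariant supersymmetric forms on the same module are isometric. Indeed they differ by a self-adjoint automorphism $a$, and $a$ has a square root which is a polynomial in $a$. Hence $V$ is an orthogonal sum of hyperbolic modules $I\oplus I^*$ and a trivial module, and the types are the modules $I\oplus I^*$. This proves (1).

Let $A$ be the algebra of even endomorphisms of the $\C[x]$-module $V$. The quotient $A/\operatorname{rad}A$ is a product of matrix algebras, one for each isomorphism class of indecomposable summands. The factors belonging to $\C$ and $\Pi\C$ give the action on $DS_xV$. For $OSp$ the adjoint involution interchanges the factors belonging to $I$ and $I^*$. In both cases $U$ therefore maps to $\prod_\tau GL(r_\tau)$ with unipotent kernel, and the frame in (1) provides a section. Since $\g$ is a direct summand of $V\otimes V^*$, the map $DS_x\g\to\operatorname{End}(DS_xV)$ is injective. This gives the Lie algebra of $U$ and proves (2).

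By the Krull--Schmidt theorem and the remark on isometries, the sequence $\underline\tau$ determines $(V',x)$. So $\Aut(V,x)$ is transitive on the regular frames with sequence $\underline\tau$. As $DS_xV'=DS_xV$, the stabilizer of such a frame has the same image in $GL(DS_xV)$ as $\Aut(V,x)$. This proves (3).
\end{proof}

By \eqref{homotopy} and part (2), the group $U$ acts trivially on $DS_xM$ for every complex $M$ of $G$-modules. If $x=(y,y,x')\in\calU_2$, then $s_1\in U$. Hence $\Res M$ satisfies (D2), and $\Res$ is a tensor functor $\St(G)\to\Desc(G)$.

\subsection{The zero locus}
Put $T=\g/\z_j$ and $x_g=\Ad(g)^{-1}x$ for $g\in G_{ev}$. Let $\calN$ be the vector bundle on $\Fr_j$ induced from $T_{\bar1}$. The map $g\mapsto x_g\bmod\z_j$ is a section of $\calN$. Let $\Fr_j^x$ be its zero scheme. Its points are the $x$-stable frames. Call such a frame $gZ_{j,ev}$ \emph{transversal} if $DS_{x_g}T=0$.

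The off-diagonal blocks form a $Z_j$-stable complement of $\z_j$ in $\g$. So $T$ is a summand of a sum of modules $W_i\otimes V^*$ and $V\otimes W_i^*$ with $i\le j$. In particular regular frames are transversal.

\begin{lem}\label{zero}
The scheme $\Fr_j^x$ is smooth, and the orbits of $\Aut(V,x)$ on it are open and closed. Let $p=gZ_{j,ev}$ be transversal. Then $x_g$ maps $T_{\bar1}/x_gT_{\bar0}$ isomorphically onto the tangent space of $\Fr^x_j$ at $p$, and the connected component of $p$ is a $U$-orbit. The stabilizer of $p$ in $U$ acts trivially on $DS_{x_g}Y$ for every complex $Y$ of $Z_j$-modules.
\end{lem}

\begin{proof}
The tangent space at any point $gZ_{j,ev}$ is the kernel of $x_g:T_{\bar0}\to T_{\bar1}$. Using the complement of $\z_j$, this kernel lifts to the centralizer of $x_g$. So the orbit of $\Aut(V,x)$ has the same tangent space as $\Fr_j^x$. This gives the first statement.

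If $p$ is transversal, the kernel equals $x_g(T_{\bar1}^{x_g^2})$ and is isomorphic to $T_{\bar1}/x_gT_{\bar0}$. By lemma \ref{normal}(2) all $U$-orbits in the component of $p$ are then open, so there is only one. The stabilizer is $\prod_iU(W_i',x)\times U(V',x)$. Apply lemma \ref{normal}(2) to each factor and use \eqref{homotopy}.
\end{proof}

\subsection{The cohomology of regular frames}
Let $B_j=\coprod O_{\underline\tau}$ be the variety of regular $j$-frames. The group $S_j$ acts on it, and there are $j$ projections $B_j\to B_1$. Put $R=H^*(B_1,\C)$.

\begin{lem}\label{koszul}
The cohomology $H^*(B_j)$ lies in even degrees and is a free $\C[S_j]$-module of rank $\binom rj$. The projections induce an isomorphism $\Lambda^jR\cong H^*(B_j)^{\sgn}$.
\end{lem}

\begin{proof}
Suppose $\tau$ occurs $j_\tau$ times in $\underline\tau$. By lemma \ref{normal}, $O_{\underline\tau}$ is homotopy equivalent to
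\[ \prod_\tau GL(r_\tau)/\bigl(GL(1)^{j_\tau}\times GL(r_\tau-j_\tau)\bigr).\]
The cohomology of this space is generated by the Chern classes of the $j$ tautological line bundles. It has dimension $\prod_\tau r_\tau!/(r_\tau-j_\tau)!$. It is free over the group algebra of $\prod_\tau S_{j_\tau}$, since the space is up to homotopy a product of full flag bundles over Grassmannians.

Summing over $\underline\tau$ we find that $H^*(B_j)$ is free over $\C[S_j]$ of dimension $r(r-1)\cdots(r-j+1)$, and that $R^{\otimes j}\to H^*(B_j)$ is surjective. In particular $\dim R=r$. The surjection $\Lambda^jR\to H^*(B_j)^{\sgn}$ is then a map between spaces of dimension $\binom rj$.
\end{proof}

\section{Symmetric systems}\label{sec:systems}

\subsection{The right adjoint of restriction}
Let $X\in\calC$. We view elements of $\Ind_{Z_j}^GX_j$ as functions on $G$ with $f(gz)=z^{-1}f(g)$, or as sections of a vector bundle on $G/Z_j$. The group $S_j$ acts on them by $(wf)(g)=wf(gw)$. Let $\Alt$ be the projector onto the sign part and put
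\[ C^j(X)=(\Ind_{Z_j}^GX_j)^{\sgn}=\Ind_{N_j}^G(X_j\otimes\sgn),\qquad \delta f=\Alt(\sigma_jf).\]
For $j<k$ the second factor of $S_j\times S_{k-j}$ lies in $Z_j\cap N_k$. Hence
\begin{equation}\label{inv}
\sigma_{k-1}\cdots\sigma_jf\ \text{ is fixed by }S_{k-j}.
\end{equation}
In particular $\delta^2=0$. We place $C^j(X)$ in degree $j-1$. Each $C^j$ is exact, so total complexes define a functor $C$ from $D^b(\calC)$ to the bounded derived category of $G$-modules. Let $\ev:C(X)\to X_1$ be the map which is $f\mapsto f(1)$ on $C^1$ and zero on the other terms.

\begin{lem}\label{adjoint}
The functor $C$ is right adjoint to $\Res$. The unit is the canonical map $M\to\Ind_{Z_1}^GM$. The first level of the counit $\Res C(X)\to X$ is $\ev$.
\end{lem}

\begin{proof}
The group $N_j$ is generated by $N_1\cap N_j$ and $s_1$. So a morphism $\Res M\to X$ in $\calC$ is the same as a $Z_1$-map $\varphi:M\to X_1$ for which $\sigma_1\varphi$ commutes with $s_1$. By Frobenius reciprocity, $H^0C$ is therefore right adjoint to the exact functor $\Res$ on the abelian level, with unit and counit as stated. It suffices to show that $C$ computes the right derived functor of $H^0C$.

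The exact functor $X\mapsto X_j$ has a right adjoint $I^j$. For $i>j$ we have $(I^jY)_i=0$. For $i\le j$ we have $(I^jY)_i=\Ind_{N_i\cap N_j}^{N_i}Y$, the space of sections over the unordered $j$-frames refining the standard $i$-frame. The maps $\sigma_i$ restrict sections. If $Y$ is injective then so is $I^jY$, and every system embeds into a sum $\bigoplus_jI^jY_j$ with $Y_j$ injective. Now
\[ C^i(I^jY)=\Ind_{N_i\cap N_j}^G(Y\otimes\sgn_{S_i})=\Ind_{N_j}^G(Y\otimes\Lambda^i\C^j),\]
and up to nonzero scalars $\delta$ is the coboundary of the simplex with $j$ vertices. Hence $C(I^jY)$ has cohomology only in degree zero, as required.
\end{proof}

\subsection{An idempotent system}

\begin{lem}\label{idem}
There is a $Z_1$-module $F$ with a map $\eta:\C\to F$ such that the following holds for every nonzero homological $x=(x_1,x')$ in $\z_1$. If $x_1\neq0$, then $DS_x\eta$ is an isomorphism. If $x_1=0$, then $DS_xF=0$.
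\end{lem}

\begin{proof}
Choose a surjection $P\to\C$ from a projective $K$-module, and let $G_1$ act trivially on $P$. Complete it to a triangle $P\to\C\xrightarrow{\epsilon}E$ in $\St(Z_1)$, with $\epsilon$ a map of modules. If $x_1\ne0$, then $DS_xP=0$ and $DS_x\epsilon$ is an isomorphism. If $x_1=0$, then $DS_xP=P$ maps onto $\C$, so $DS_x\epsilon=0$. Take for $F$ the colimit of $\C\to E\to E^{\otimes2}\to\cdots$ along the maps $\mathrm{id}\otimes\epsilon$.
\end{proof}

Any pair $(F,\eta)$ with these two properties will do in what follows. Consider the bundle on $G/Z_1$ induced from $F$, with its invariant section $\eta$. Let $F^{(i)}$ be its fibre at the $1$-frame given by $W_i$ and the sum of the other standard summands. The group $N_j$ permutes the first $j$ of these points. So
\[ F_j=F^{(1)}\otimes\cdots\otimes F^{(j)},\qquad\sigma_j=\mathrm{id}\otimes\eta \]
is a symmetric system $\bF$, and there is a morphism $\eta:\Res\C\to\bF$. For nonzero homological $x\in\z_j$ we have
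\begin{equation}\label{Fj}
DS_xF_j=\C\ \text{ via $\eta$ if }x\in\calU_j,\qquad DS_xF_j=0\ \text{ otherwise.}
\end{equation}
Hence $X\to X\otimes\bF$ has an acyclic cone for every $X$. We define
\[ \Phi(X)=C(X\otimes\bF).\]

\section{The functor $DS$ on induced representations}\label{sec:loc}

Let $x\in\g$ be homological, and let $Y$ be a bounded complex of $Z_j$-modules. Put $\calO=\C[G/Z_j]$ and $\calM=\Ind_{Z_j}^GY$. Let $J\subset\calO$ be the nilpotent ideal generated by the odd functions. If $\calY$ is the bundle on $\Fr_j$ induced from $Y$, then
\[ J^p\calM/J^{p+1}\calM=\Gamma(\Fr_j,\Lambda^p\calN^*\otimes\calY) \]
by the local structure of homogeneous supervarieties \cite{MT}. The operator $D=x+\partial$ maps $J^p\calM$ into $J^{p-1}\calM$. So this finite filtration of $\calM^{x^2}$ gives a spectral sequence converging to $DS_x\calM$. We number its pages $E_{-1},E_0,E_1,\dots$ so that the differential $d_k$ on $E_k$ raises $p$ by $k$.

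\begin{prop}\label{loc}
Suppose that $DS_{x_g}Y=0$ at every $x$-stable frame $gZ_{j,ev}$ which is not transversal. Then
\[ E_2^p=\bigoplus_OH^p(O,\C)\otimes L_O .\]
The sum is over the $U$-orbits of transversal frames, and $L_O$ is the space of $U$-invariant sections of the bundle on $O$ with fibres $DS_{x_g}Y$. Evaluation identifies $L_O$ with each fibre.
\end{prop}

\begin{proof}
The spectral sequence of $\calM^{x^2}$ is a module over that of $\calO^{x^2}$, and all differentials satisfy the Leibniz rule.

\emph{The differential $d_{-1}$.} Up to sign it is contraction with the section of $\calN$ that defines $\Fr_j^x$. This zero scheme is smooth by lemma \ref{zero}. In a suitable local frame of $\calN$, the components of the section therefore consist of a regular sequence followed by zeros. So the Koszul homology is $\Lambda^p\calE^*$, where $\calE$ is the bundle on $\Fr^x_j$ with fibres $T_{\bar1}/x_gT_{\bar0}$. The element $x^2$ acts trivially on $\Fr_j^x$ and on $\calE$. Since $\Fr_j$ is affine, we get
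\[ E_0^p=\Gamma(\Fr_j^x,\Lambda^p\calE^*\otimes\calY^{x^2}).\]

\emph{The differential $d_0$.} It vanishes for $\calO$, because $J^p/J^{p+1}$ has parity $p$ and $x$ is odd. For $\calM$ it is therefore linear over $\Gamma(\Lambda\calE^*)$ and determined by its values for $p=0$. At an $x$-stable frame we have $(xf)(g)=x_gf(g)$, so $d_0$ is $x_g+\partial$ on the fibres. On each orbit of $\Aut(V,x)$ this is an endomorphism of a homogeneous bundle. Its cohomology is thus a bundle $\calL$ with fibres $DS_{x_g}Y$. By assumption $\calL$ vanishes outside the transversal components. On these, lemma \ref{zero} identifies $\calE$ with the tangent bundle. Hence
\[ E_1^p=\bigoplus_O\Gamma(O,\Omega_O^p\otimes\calL).\]

\emph{The differential $d_1$.} A class in $E_1^0$ is represented by some $f\in\calM^{x^2}$ with $Df\in J\calM$, and $d_1[f]=[Df]$. Let $y\in\g_{\bar1}^{x^2}$. Restrict the identity
\[ y(Df)=[x,y]f-D(yf) \]
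to $O$. The left side becomes the contraction of $[Df]$ with the section of $\calE$ defined by $y$. This section corresponds to the vector field $[x,y]$ on $O$. The last term becomes a boundary in every fibre. So the contraction of $d_1[f]$ with the vector field $[x,y]$ equals $[x,y]\cdot[f]$. These vector fields come from $\operatorname{Lie}U$ and span the tangent spaces of $O$.

For $\calO$ this shows that $d_1$ is the exterior derivative on functions. Being a derivation of square zero, it is the de Rham differential on $\Omega_O^\bullet$. For $\calM$ it shows that $d_1$ kills $L_O$. By the last statement of lemma \ref{zero}, $\calL|_O$ is the trivial $U$-equivariant bundle with fibre $L_O$. So $E_1$ is the sum of the algebraic de Rham complexes of the smooth affine varieties $O$, tensored with $L_O$. This gives the formula for $E_2$.
\end{proof}

The pullback along $G/Z_{j+1}\to G/Z_j$ and the action of $S_j$ preserve the filtrations and the products. On $E_2$ they therefore induce the usual pullback on cohomology, tensored with the evident maps on the spaces $L_O$.

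\section{Descent}\label{sec:descent}

\subsection{The main computation}

\begin{prop}\label{key}
Let $X\in D^b(\calC)$, and let $x\in\g$ be nonzero and homological.
\begin{enumerate}
\item If $X$ is acyclic, then $DS_x\Phi(X)=0$.
\item If $X$ is a descent datum and $x\in\calU_1$, then $\ev:\Phi(X)\to X_1\otimes F$ induces an isomorphism on $DS_x$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{Fj} we can apply proposition \ref{loc} to each $X_j\otimes F_j$, and only regular frames contribute. Write $L_{\underline\tau}$ for the coefficient space on $O_{\underline\tau}$. Through $\eta$ it is the space of $U$-invariant sections of the bundle with fibres $DS_{x_g}X_j$.

Filter the total complex $\bigoplus_jC^j(X\otimes\bF)^{x^2}$ by giving the $p$-th step of the $j$-th term the weight $2p+3j$. The operator $D$ preserves $j$ and so changes weights by even numbers. The operator $\delta$ raises weights by at least $3$. Hence the differentials of weight $-2,0,2$ are the $d_{-1},d_0,d_1$ of section \ref{sec:loc}, those of weight $\pm1$ vanish, and the differential of weight $3$ is induced by $\delta$. We get a spectral sequence converging to $DS_x\Phi(X)$, one page of which is the complex
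\[ Q^j=\Bigl(\bigoplus_{\underline\tau=(\tau_1,\dots,\tau_j)}H^*(O_{\underline\tau})\otimes L_{\underline\tau}\Bigr)^{\sgn},\qquad 1\le j\le r,\]
with differential $\delta$. If $X$ is acyclic, all $L_{\underline\tau}$ vanish. This proves (1).

Now let $X$ be a descent datum. By (D1) the maps $\sigma_j:L_{\underline\tau}\to L_{(\underline\tau,\tau_{j+1})}$ are isomorphisms. Each $w\in S_j$ gives an isomorphism $L_{\underline\tau}\to L_{w\underline\tau}$. We claim that all $L_{\underline\tau}$ can be identified with a single space $L$ so that all these maps become the identity.

First, $s_1$ acts trivially on $L_{(\tau,\tau)}$. Indeed, choose $g$ in the orbit with $x_g=(y,y,x')$. Then $gs_1g^{-1}\in U$, so an invariant section satisfies $f(gs_1)=f(g)$. Hence $(s_1f)(g)=s_1f(g)=f(g)$ by (D2). The maps $\sigma_j$ with $j\geq2$ commute with $s_1$. So $s_1$ acts trivially on every $L_{\underline\tau}$ with $\tau_1=\tau_2$.

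Fix a sequence $\underline\tau^0$ of length $r$ and put $L=L_{\underline\tau^0}$. The stabilizer of $\underline\tau^0$ in $S_r$ is generated by transpositions of equal entries. These are conjugate to $s_1$, so the stabilizer acts trivially on $L$. Given $\underline\tau$ of length $j$, extend it to length $r$ and permute the result to $\underline\tau^0$. This gives an isomorphism $L_{\underline\tau}\cong L$. We have just seen that it does not depend on the permutation. Two extensions differ by an element of $S_{r-j}$, so by \eqref{inv} it does not depend on the extension either. This proves the claim.

By lemma \ref{koszul} we now have $Q^j=\Lambda^jR\otimes L$, and $\delta$ is exterior multiplication by $1\in R$ up to nonzero scalars. Since $r\geq1$, this Koszul complex is exact when the term $j=0$ is included. So the cohomology of $Q^\bullet$ is $1\otimes L$, in the position $j=1$, $p=0$.

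Finally, for $x\in\calU_1$ the standard $1$-frame is regular. The map $\ev$ is filtered if we put its target in weight $3$. On the page just computed it is the evaluation $1\otimes L\to DS_x(X_1\otimes F)$ at the standard frame, which is bijective. As the filtrations are finite, (2) follows.
\end{proof}

\subsection{The equivalence}
By proposition \ref{key}(1) and lemma \ref{detect}, $\Phi$ induces a functor $\Desc(G)\to\St(G)$. We show that it is quasi-inverse to $\Res$.

Consider the natural map
\begin{equation}\label{unit}
M\longrightarrow C(\Res M)\longrightarrow\Phi(\Res M).
\end{equation}
Its composite with $\ev$ is $\mathrm{id}\otimes\eta:M\to M\otimes F$. By lemma \ref{idem} and proposition \ref{key}(2), the map \eqref{unit} induces an isomorphism on $DS_x$ for $x\in\calU_1$. Every nonzero element of $\s_{\bar1}$ is $S_d$-conjugate to an element of $\calU_1$. By lemma \ref{detect}, \eqref{unit} is an isomorphism in $\St(G)$.

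For a descent datum $X$, lemma \ref{adjoint} gives natural morphisms
\[ \Res\Phi(X)\longrightarrow X\otimes\bF\longleftarrow X.\]
The second has an acyclic cone. On level one, the first induces an isomorphism on $DS_x$ for all $x\in\calU_1$, by proposition \ref{key}(2). Its source and target satisfy (D1), and $\calU_j\subset\calU_{j-1}\subset\cdots\subset\calU_1$. So on level $j$ it induces an isomorphism on $DS_x$ for all $x\in\calU_j$. Hence $\Res\Phi(X)\cong X$. Since $\Res$ is a triangulated symmetric monoidal functor, this proves the first two statements of theorem \ref{main}. The next lemma gives the last one.

\begin{lem}\label{finite}
Let $M$ be a $G$-module. Suppose that modulo $1$-acyclic complexes its restriction to $Z_1$ is isomorphic to a finite-dimensional module $Y$. Then $M$ is isomorphic in $\St(G)$ to a finite-dimensional module.
\end{lem}

\begin{proof}
All morphisms are taken in stable categories. Let $A$ be $j$-acyclic. By \eqref{Fj} and lemma \ref{detect}, $A\otimes F_j=0$ and $\mathrm{id}\otimes\eta:F_j\to F_j\otimes F_j$ is an isomorphism. For any $\varphi:A\to M'\otimes F_j$, the composite $(\mathrm{id}\otimes\eta)\varphi$ factors through $A\otimes F_j$. Hence $\varphi=0$. A $1$-acyclic complex is $j$-acyclic, so for all $G$-modules $M'$
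\[ \Hom_G\bigl(M,\Ind_{Z_j}^G(M'\otimes F_j)\bigr)=\Hom_{Z_j}(M,M'\otimes F_j)=\Hom_{Z_j}(Y,M'\otimes F_j).\]
The right side commutes with countable direct sums in $M'$. By \eqref{unit} and the five lemma, so does $\Hom_G(M,M')$.

Write $M$ as an increasing union of finite-dimensional submodules $M_k$. The exact sequence $0\to\bigoplus M_k\to\bigoplus M_k\to M\to0$ now shows that $\mathrm{id}_M$ factors through some $M_k$. The resulting idempotent lifts to the finite-dimensional algebra of module endomorphisms of $M_k$. So $M$ is stably isomorphic to a summand of $M_k$.
\end{proof}

\subsection{The layers}
Let $\St_r\subset\St(G)$ be the tensor ideal of all $M$ with $DS_xM=0$ for every $x$ of rank greater than $r$. Thus $0=\St_0\subset\St_1\subset\cdots\subset\St_d=\St(G)$. Each layer is described by a single level.

\begin{cor}\label{layers}
Restriction to $N_r$ is a tensor equivalence from $\St_r/\St_{r-1}$ to the category of bounded complexes $Y$ of $N_r$-modules, modulo $r$-acyclic ones, which satisfy the following for all $x=(x_1,\dots,x_r,x')\in\calU_r$. If $x'\neq0$, then $DS_xY=0$. If $r\ge2$ and $x_1=x_2$, then $s_1$ acts trivially on $DS_xY$.
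\end{cor}

\begin{proof}
Put $\Psi(Y)=\Ind_{N_r}^G(Y\otimes F_r)$ and take $S_r$-invariants in proposition \ref{loc}. If $x\ne0$ has rank different from $r$, then $E_2=0$. If $x$ has rank $r$, the coefficients are constant as in the proof of proposition \ref{key}. Then $E_2=H^*(B_r)^{S_r}\otimes L=1\otimes L$ by lemma \ref{koszul}. So $\Psi(Y)\in\St_r$, the functor $\Psi$ kills $r$-acyclic complexes, and the evaluation $\Psi(Y)\to Y\otimes F_r$ has an $r$-acyclic cone. For $M\in\St_r$ it follows as for \eqref{unit} that the cone of $M\to\Psi(M)$ lies in $\St_{r-1}$.
\end{proof}

\begin{remark}
For $GL(m|n)$ the levels are quite concrete. The element $h_i$ is central in $\z_j$ for $i\le j$. For $x\in\calU_j$ it has the form $[x,y]$ with $y$ commuting with $x^2$. By \eqref{homotopy} we may therefore replace $X_j$ by its quotient on which $h_1,\dots,h_j$ vanish. This is a $\Z^j$-graded $G_j$-module with compatible actions of $S_j$ and of the exterior algebra $\Lambda(e_1,f_1,\dots,e_j,f_j)$.
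\end{remark}

\section{Systems of stable isomorphisms}\label{sec:stable}

We prove theorem \ref{main2}. Since induction preserves injectives, $C$ induces a functor $\Sys(G)\to\St(G)$. Every object of $\Sys(G)$ satisfies (D1).

\begin{lem}\label{auto}
If $d\geq3$, every $X\in\Sys(G)$ satisfies {\rm(D2)}.
\end{lem}

\begin{proof}
Let $x=(y,y,x')\in\calU_2$. After conjugation by $G_2$ we may assume $x=(y,y,x_3,x'')\in\z_3$, by lemma \ref{normal}. The map $\sigma_2$ identifies $DS_xX_2$ with $DS_xX_3$ and commutes with $s_1$. Conjugating by the transposition $(1,3)$, we have to show that $s_2$ acts trivially on $DS_{\tilde x}X_3$ for $\tilde x=(x_3,y,y,x'')$. The map $\sigma_2\sigma_1$ identifies this space with $DS_{\tilde x}X_1$ and commutes with $s_2$. On $X_1$ the element $s_2$ acts through the subgroup $U(V_1,\tilde x)\subset G_1$. By lemma \ref{normal}(2) and \eqref{homotopy} it acts trivially on $DS_{\tilde x}X_1$.
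\end{proof}

\begin{lem}\label{compare}
For $X\in\Sys(G)$ the map $C(X)\to\Phi(X)$ is an isomorphism in $\St(G)$.
\end{lem}

\begin{proof}
Let $I$ be the two-term complex $\C\oplus F\to F$, $(c,f)\mapsto\eta(c)-f$. The map $c\mapsto(c,\eta(c))$ is a quasi-isomorphism $\C\to I$. The projection $I\to F$ has kernel $\Theta=(\C\xrightarrow{\eta}F)$, and $DS_x\Theta=0$ for $x\in\calU_1$.

Form a system $\mathbf I$ from $\C\to I$ in the same way as $\bF$ was formed from $\eta$. Then $C(X)\cong C(X\otimes\mathbf I)$. Filter $\mathbf I$ by the number $b$ of tensor factors that lie in $\Theta$. The graded piece for $b=0$ is $\bF$. For $b\ge1$ the corresponding graded piece of $C(X\otimes\mathbf I)$ is, up to a shift,
\[ \Ind_{N_b}^G\bigl(\sgn\otimes\,\Theta^{(1)}\otimes\cdots\otimes\Theta^{(b)}\otimes A^\bullet\bigr),\]
where for $0\le i\le d-b$
\[ A^i=\Ind_{N_b\cap N_{b+i}}^{N_b}\bigl(\sgn_{S_i}\otimes X_{b+i}\otimes F^{(b+1)}\otimes\cdots\otimes F^{(b+i)}\bigr).\]
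By lemma \ref{detect} it suffices to show that every nonzero $x=(x_1,\dots,x_d)\in\s_{\bar1}$ kills $\Theta^{(1)}\otimes\cdots\otimes\Theta^{(b)}\otimes A^\bullet$.

If $x_i\ne0$ for some $i\le b$, then $DS_x\Theta^{(i)}=0$. Otherwise $x$ lies in $\operatorname{Lie}G_b$. The modules $X'_i=X_{b+i}$ form a system for $G_b$, and $F^{(b+1)}$ satisfies lemma \ref{idem} for $G_b$. Let $\Phi'$ be the corresponding functor for $G_b$. Up to a shift and a rescaling of the differentials, $A^\bullet$ is the cone of
\[ X_b\longrightarrow\Phi'(\Res X_b)\longrightarrow\Phi'(X').\]
The first map is \eqref{unit} for $G_b$. The second is induced by the maps $\sigma$, which give a morphism $\Res X_b\to X'$ with acyclic cone. So both are stable isomorphisms, and $DS_xA^\bullet=0$.
\end{proof}

By lemma \ref{compare} and \eqref{unit}, the unit $M\to C(\Res M)$ is an isomorphism. Let $X\in\Sys(G)$ satisfy (D2). For $d\ne2$ this is no restriction, by lemma \ref{auto}. Consider the counit $\Res C(X)\to X$. By lemma \ref{compare} and proposition \ref{key}(2), its first level induces an isomorphism on $DS_x$ for $x\in\s_{\bar1}\cap\calU_1$. All $\sigma_j$ are stable isomorphisms, so the same holds on level $d$. There the counit is $S_d$-equivariant, so it holds for every nonzero $x\in\s_{\bar1}$. Using the $\sigma_j$ again we get this on every level. By lemma \ref{detect} the counit is an isomorphism in $\Sys(G)$. This proves theorem \ref{main2}.

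\begin{example}
For $d=2$ condition (D2) cannot be dropped. The system $X_1=\C$, $X_2=\sgn$, $\sigma_1=\mathrm{id}$ lies in $\Sys(G)$ and violates it.
\end{example}

\section{The $GL(2|2)$-case and a question}\label{sec:22}

\begin{proof}[Proof of theorem \ref{main3}]
Here $V=W_1\oplus W_2$, $Z_1=Z_2=K\times K$ and $N_2=K\wr S_2$. Let $Y$ satisfy the condition of the theorem, and let $0\ne x\in\s_{\bar1}$. The module $\g/\z_2$ is a summand of $(W_1\otimes W_2^*)\oplus(W_2\otimes W_1^*)$. In any $x$-stable $2$-frame, $x$ is nonzero on one of the two summands. So all $x$-stable $2$-frames are transversal. We apply proposition \ref{loc} and take $S_2$-invariants.

If $x$ has rank two, then $E_2=1\otimes L$ as in corollary \ref{layers}. If $x$ has rank one, the argument of lemma \ref{normal}(3) shows that there are two orbits, interchanged by $S_2$. They are contractible, since the stabilizers contain a Levi subgroup $GL(1)$ of $U$. In both cases the evaluation $\Ind_{N_2}^GY\to Y$ induces an isomorphism on $DS_x$. By lemma \ref{detect} it is an isomorphism in $\St(N_2)$.

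For a $G$-module $M$, the unit $M\to\Ind_{N_2}^GM$ composed with the evaluation is the identity. So the unit is an isomorphism in $\St(G)$, again by lemma \ref{detect}. The statement on finite-dimensional objects follows from lemma \ref{finite}.
\end{proof}

On the principal block of $GL(2|2)$ the identity matrix $h_1+h_2$ acts by zero. For such a module the part on which $h_1=-h_2$ is nonzero is projective over $N_2$. Discarding it we obtain the following.

\begin{cor}\label{exterior}
Consider finite-dimensional $\Z^2$-graded supermodules over $\Lambda(e_1,f_1,e_2,f_2)$, where $\deg e_i=-\deg f_i$ is the $i$-th unit vector, with an even involution which interchanges the indices $1$ and $2$. Require the involution to act trivially on the cohomology of
\[ a(e_1+e_2)+b(f_1+f_2)\qquad\text{for all }(a,b)\neq(0,0).\]
The stable category of these modules is tensor equivalent to the stable category of finite-dimensional $PGL(2|2)$-modules.
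\end{cor}

\begin{example}
The irreducible module $S^1=\mathfrak{psl}(2|2)$ of \cite{HW1} has dimension $14$. Its off-diagonal blocks are projective over $N_2$. The corresponding $\Lambda(e_1,f_1,e_2,f_2)$-module consists of the block diagonal matrices of supertrace zero modulo scalars. It has Loewy layers of dimensions $1,4,1$.
\end{example}

Theorem \ref{main2} uses all $d$ levels, and the $\sigma_j$ are actual maps of modules. The Coxeter presentation of $S_d$ suggests that less may suffice. We have not been able to decide this.

\begin{question}
Let $d\geq3$. Consider pairs consisting of an object $X\in\St(Z_1)$ and an isomorphism in $\St(Z_2)$ between $X$ and its twist by $s_1$. Require this isomorphism to be an involution and to satisfy the braid relation in $\St(Z_3)$. Is $\St(G)$ equivalent to the category of such pairs?
\end{question}

\end{document}
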